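\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\V}{\mathbf{V}}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\title[Splinter loci via generic flatness]{Openness of splinter loci via generic flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

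\begin{document}

\begin{abstract}
Datta and Tucker proved that a locally noetherian scheme of prime characteristic has an open splinter locus if it is $F$-finite, or if it is locally essentially of finite type over a local ring with geometrically regular formal fibers. We give a short proof that does not use test elements, the $\Gamma$-construction or the Radu--Andr\'e theorem. By generic flatness, the closure of an $F$-pure point has a dense open subset on which the trace ideal of every finite algebra becomes idempotent. Openness follows from this by noetherian topology. The same argument recovers the finiteness of the set of trace ideals.
\end{abstract}

\maketitle

\section{Introduction}

A noetherian ring $R$ is called a splinter when each finite map $R \to S$ that is surjective on spectra splits as a map of $R$-modules. One such map splits over an open subset of $\Spec(R)$. The splinter condition involves all of them at once, so for a locally noetherian scheme $X$ it is not clear that
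\[
\Spl(X) \coloneqq \{x \in X : \mathcal{O}_{X,x} \text{ is a splinter}\}
\]
is open. The purpose of this paper is to give a short proof of the following theorem of Datta and Tucker \cite[Thm.\ 1.0.1]{DT21}.

\begin{theorem}{\normalfont (see Theorem \ref{thm:open})}
\label{thm:main}
Let $X$ be a scheme of prime characteristic $p > 0$. Then $\Spl(X)$ is open in each of the following cases:
\begin{enumerate}
\item[(i)] $X$ is locally noetherian and $F$-finite.
\item[(ii)] $X$ is locally essentially of finite type over a noetherian local ring $A$ of characteristic $p$ whose formal fibers are geometrically regular.
\end{enumerate}
\end{theorem}

The locus where a finite algebra $S$ fails to split is cut out by its trace ideal $\tau_{S/R}$. Datta and Tucker restrict to the normal and $F$-pure loci, which must first be known to be open, and show that only finitely many trace ideals occur there. For $F$-finite rings they use Schwede's finiteness theorem for uniformly $F$-compatible ideals \cite{Sch09}, which rests on the existence of test elements \cite{HH94}. They reduce (ii) to the $F$-finite case by the Radu--Andr\'e theorem and the $\Gamma$-construction. Lyu's later treatments \cite[\S 2]{Lyu22a}, \cite[\S 7]{Lyu22b} also pass to an $F$-finite cover and apply the same finiteness theorem.

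Our strategy is to work along one prime at a time. Suppose $R_\p$ is a splinter. It is enough to find a dense open subset of $\V(\p)$ at whose points all finite covers split. For simplicity say $R = Q/I$ with $Q$ excellent and regular, and let $\PP$ and $J$ be the preimages in $Q$ of $\p$ and of a trace ideal. Fedder's criterion gives an element $u$, independent of $J$, with
\[
uJ \subseteq J^{[p]} \qquad\text{and}\qquad u \notin \PP^{[p]}Q_\PP.
\]
Frobenius makes $Q/(\PP^{[p]}, u)$ a $Q/\PP$-module, and this module is flat over a dense open set. There flatness allows us to cancel $u$, which leaves $J \subseteq J^{[p]} + \PP$. So $J$ restricts to an idempotent ideal of a domain, that is, to $(0)$ or $(1)$. For an $F$-finite ring, a local splitting of Frobenius plays the role of $u$.

In case (i) the resulting proof needs only generic freeness, prime filtrations and basic facts about flat and pure maps. In case (ii) it also uses the flatness of Frobenius on regular rings, Fedder's criterion, and textbook facts about injective hulls and complete local rings. There is no reduction to $F$-finite rings, and the openness of the normal and $F$-pure loci is not needed.

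With little more work we recover the affine refinement \cite[Thm.\ 1.0.2]{DT21}. The proof of its last part in \cite{DT21} uses Singh's theorem on separable plus closure \cite{Sin99}; here it follows directly from $F$-purity.

\begin{theorem}{\normalfont (see Subsection \ref{subsec:finite})}
\label{thm:affine}
Let $R$ be a noetherian $F$-pure domain of characteristic $p>0$. Assume that $R$ is $F$-finite, or local, or essentially of finite type over a ring $A$ as in Theorem \ref{thm:main}(ii). Let $\mathcal{C}$ be the set of finite $R$-subalgebras of the absolute integral closure $R^+$, and put $\tau_R \coloneqq \bigcap_{S \in \mathcal{C}} \tau_{S/R}$. Then:
\begin{enumerate}
\item The ideals $\tau_{S/R}$ with $S \in \mathcal{C}$ are radical and finite in number.
\item $\Spl(R) = \Spec(R) \setminus \V(\tau_R)$.
\item Some generically \'etale $S \in \mathcal{C}$ has $\tau_{S/R} = \tau_R$. In particular, $R$ is a splinter if this one extension splits.
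\end{enumerate}
\end{theorem}

Datta and Tucker expected openness to hold for all excellent schemes. In Theorem \ref{thm:excellent} we deduce this in prime characteristic by combining the cancellation argument with a constructibility theorem from a preprint of Lyu and Meng \cite{LM25}. That preprint plays no part in the two theorems above.

Several of the ideas used here come from earlier work. The use of trace ideals is that of \cite{DT21}, and their compatibility with Frobenius is due to Datta, Murayama and Smith \cite[Prop.\ 8.5]{DMS20}. The containment $uJ \subseteq J^{[p]}$ is the familiar Fedder form of compatibility; see \cite{Sch10}. The nearest precedent for our key step, Lemma \ref{lem:key}, is Kumar and Mehta's observation that a proper compatibly split subscheme of a smooth variety lies in the zero locus of the section of $\omega^{1-p}$ defining the splitting \cite[Prop.\ 2.1]{KM09}. Their argument uses local coordinates over an algebraically closed field. Finally, Enescu and Yao \cite{EY11} proved semicontinuity of Frobenius splitting numbers by passing to $R \otimes_A \widehat{A}$ and studying Fedder's colon ideal generically along a prime, and case (ii) follows that outline. What we add is the cancellation by flatness, which handles all trace ideals at once.

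\medskip

\noindent\emph{Structure of the paper:} Section \ref{sec:prelims} collects known facts on splinters and Frobenius. Section \ref{sec:traces} contains the key lemma and applies it to trace ideals. The proof of Theorem \ref{thm:main} is completed in Subsection \ref{subsec:open}, and the rest of Section \ref{sec:locus} proves the two complements.

\medskip

\noindent\emph{Conventions:} Rings are commutative and noetherian, with the exception of $R^+$. From Subsection \ref{subsec:frobenius} on they have prime characteristic $p>0$. We write $\Spl(R)$ for $\Spl(\Spec(R))$.

\section{Preliminaries}
\label{sec:prelims}

Nothing in this section is new. Proofs are included so that the paper can be read independently of \cite{DT21}.

\subsection{Splinters and traces}
A \emph{finite cover} of $R$ is a finite $R$-algebra $S$ such that $\Spec(S) \to \Spec(R)$ is surjective.

\begin{definition}
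The \emph{trace} of a finite $R$-algebra $S$ is the ideal
\[
\tau_{S/R} \coloneqq \{\lambda(1) : \lambda \in \Hom_R(S,R)\}.
\]
\end{definition}

Thus $R \to S$ splits exactly when $\tau_{S/R} = R$.

\begin{lemma}{\normalfont (cf.\ \cite[Lem.\ 3.2.3]{DT21}, \cite[Prop.\ 2.12]{Lyu22a})}
\label{lem:trace}
Let $R$ be a ring.
\begin{enumerate}
\item If $S$ is a finite $R$-algebra and $R \to R'$ is flat, then $\tau_{S \otimes_R R'/R'} = \tau_{S/R}R'$.
\item $\Spec(R) \setminus \Spl(R) = \bigcup_S \V(\tau_{S/R})$, where $S$ runs over the finite covers of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $S$ is finitely presented, $\Hom_R(S,R)$ commutes with flat base change.

(2) By (1), $\tau_{S/R} \subseteq \p$ if and only if $R_\p \to S_\p$ does not split. So it suffices to show that every finite cover $T$ of $R_\p$ is the localization of a finite cover of $R$. Clearing denominators, choose finitely many generators of $T$ that are integral over $R$. They generate a finite $R$-algebra $S'$ with $S'_\p = T$. The kernel of $R \to S'$ is nilpotent at $\p$, so a power of it is killed by some $g \notin \p$. Then $S = S' \times R/gR$ is a finite cover of $R$ with $S_\p = T$.
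\end{proof}

We will show that this union is closed using the topological form of Nagata's criterion.

\begin{lemma}
\label{lem:nagata}
Let $Z \subseteq \Spec(R)$ be a union of closed sets. Suppose that for each $\p \notin Z$ there is $f \notin \p$ with $Z \cap \V(\p) \subseteq \V(f)$. Then $Z$ is closed.
\end{lemma}

\begin{proof}
Let $\V(\p)$ be an irreducible component of $\overline{Z}$ and let $Y$ be the union of the other components. If $\p \notin Z$, then $Z$ lies in the closed set $\V(f) \cup Y$, which omits the point $\p$ of $\overline{Z}$. This is absurd. So $\p \in Z$, and hence $\V(\p) \subseteq Z$.
\end{proof}

\subsection{Frobenius}
\label{subsec:frobenius}
For an $R$-module $M$, let $F^e_*M$ be $M$ with scalars restricted along $r \mapsto r^{p^e}$, and let $F_* = F^1_*$. For an ideal $J$ we have $JF_*M = F_*(J^{[p]}M)$, where $J^{[p]}$ is generated by the $p$-th powers of the elements of $J$. The ring $R$ is \emph{$F$-finite} if $F_*R$ is a finite $R$-module, and \emph{$F$-pure} if $R \to F_*R$ is pure, that is, universally injective. A splinter $R$ is $F$-pure, since $F_*R$ is a filtered union of finite covers.

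The rest of this subsection is not needed for $F$-finite rings. We use two classical results about a regular ring $Q$.
\begin{itemize}
\item (Kunz \cite{Kun69}) The Frobenius map of $Q$ is flat.
\item (Fedder \cite[Thm.\ 1.12]{Fed83}) If $(Q,\n)$ is local and $I \subseteq \n$, then $Q/I$ is $F$-pure if and only if $(I^{[p]}:I) \nsubseteq \n^{[p]}$.
\end{itemize}
Neither requires $Q$ to be $F$-finite.

\begin{lemma}{\normalfont (cf.\ \cite[Prop.\ 3.3]{Abe01}, \cite[Ch.\ 7]{MP})}
\label{lem:ascent}
Let $(B,\m) \to (C,\n)$ be a flat local map with $C/\m C$ regular. If $B$ is $F$-pure, then so is $C$.
\end{lemma}

\begin{proof}
Map $B' = B[Y_1,\dots,Y_d]_{(\m,Y)}$ to $C$ by sending the $Y_i$ to lifts of a regular system of parameters of $C/\m C$. This map is flat modulo $\m$ \cite[Thm.\ 23.1]{Mat89}, so it is flat by the fiberwise criterion \cite[Tag 00MP]{Stacks}. Also $B'$ is $F$-pure, because the Frobenius of $B[Y]$ is the pure map $B[Y] \to (F_*B)[Y]$ followed by the free extension $Y_i \mapsto Y_i^p$. Replacing $B$ by $B'$, we may assume $\n = \m C$.

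Let $E$ be the injective hull of $B/\m$, with socle generator $z$, and put $E' = E \otimes_B C$. By flatness, the submodule of $E'$ killed by $\n^t$ has length $\ell(B/\m^t) = \ell(C/\n^t)$ for every $t$. Hence $E'$ is the injective hull of $C/\n$, and $z \otimes 1$ generates its socle. The composite $B \to F_*B \to F_*C$ is pure, so $z \otimes 1$ has nonzero image in $E \otimes_B F_*C = E' \otimes_C F_*C$. Therefore $E' \to E' \otimes_C F_*C$ is injective, which is equivalent to the purity of $C \to F_*C$ \cite[Prop.\ 6.11]{HR74}.
\end{proof}

\section{Generic flatness and trace ideals}
\label{sec:traces}

\subsection{The key lemma}
Say that a domain $D$ has \emph{generically flat Frobenius} if $F_*D_g$ is flat over $D_g$ for some $g \neq 0$. An $F$-finite domain has this property by generic freeness. An excellent domain has it by Kunz's theorem, since its regular locus is open.

\begin{lemma}
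\label{lem:key}
Let $\p$ be a prime of a ring $R$ such that $R/\p$ has generically flat Frobenius. Let $N$ be a finite $R$-module with $\p^{[p]}N = 0$, and let $u \in N$ satisfy $\Ann(u) \subseteq \p$. Then there is $f \notin \p$ such that for every ideal $J \nsubseteq \p$,
\[
Ju \subseteq J^{[p]}N \quad \Longrightarrow \quad \V(J) \cap \V(\p) \subseteq \V(f).
\]
\end{lemma}

\begin{proof}
The module $C = N/Ru$ has a finite filtration with factors $R/\q_i$, where the $\q_i$ are primes containing $\p$. Choose $f \notin \p$ that lies in every $\q_i \neq \p$ and such that $(R/\p)_f$ has flat Frobenius. Invert $f$ throughout and put $D = R/\p$. We must show that $JD = D$.

Since $\p^{[p]}$ kills $N$,
\[
0 \to F_*(Ru) \to F_*N \to F_*C \to 0
\]
is an exact sequence of $D$-modules. The module $F_*C$ is flat over $D$, because it has a finite filtration with factors $F_*D$. So the sequence stays exact after applying $- \otimes_D D/JD$, which says that
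\[
Ru \cap J^{[p]}N = J^{[p]}u.
\]
The hypothesis now gives $Ju \subseteq J^{[p]}u$, whence $J \subseteq J^{[p]} + \Ann(u) \subseteq J^2 + \p$. Thus $JD$ is a nonzero idempotent ideal of a noetherian domain, and so $JD = D$.
\end{proof}

\subsection{Traces along an \texorpdfstring{$F$}{F}-pure prime}
The next lemma supplies the hypothesis on $J$. Both parts come from precomposing a linear form on $S$ with the Frobenius of $S$. Part (1) is a case of \cite[Prop.\ 8.5]{DMS20}.

\begin{lemma}
\label{lem:compatible}
Let $S$ be a finite $R$-algebra.
\begin{enumerate}
\item Every $R$-linear map $\varphi \colon F_*R \to R$ satisfies $\varphi(F_*\tau_{S/R}) \subseteq \tau_{S/R}$.
\item If $R = Q/I$ with $Q$ regular and $\tau_{S/R} = J/I$, then $(I^{[p]}:I)J \subseteq J^{[p]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda \in \Hom_R(S,R)$.

(1) The map $s \mapsto \varphi(F_*\lambda(s^p))$ is $R$-linear and sends $1$ to $\varphi(F_*\lambda(1))$.

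(2) Make $P = Q/I^{[p]}$ an $R$-algebra by $x \mapsto x^p$. It is flat, being a base change of the Frobenius of $Q$. By Lemma \ref{lem:trace}(1), the trace of $S \otimes_R P$ over $P$ is $J^{[p]}/I^{[p]}$. For $u \in (I^{[p]}:I)$, multiplication by $u$ is a well-defined map $Q/I \to Q/I^{[p]}$, so we have a $P$-linear map
\[
S \otimes_R P \to P, \qquad s \otimes x \mapsto x\,u\,\lambda(s^p).
\]
It sends $1$ to $u\lambda(1)$, which therefore lies in $J^{[p]}/I^{[p]}$.
\end{proof}

\begin{proposition}
\label{prop:generic}
Let $R$ be $F$-finite or a quotient of an excellent regular ring, and let $\p$ be a prime such that $R_\p$ is $F$-pure. Then there is $f \notin \p$ such that
\[
\V(\tau_{S/R}) \cap \V(\p) \subseteq \V(f)
\]
for every finite $R$-algebra $S$ with $\tau_{S/R} \nsubseteq \p$.
\end{proposition}

\begin{proof}
In both cases $D = R/\p$ has generically flat Frobenius. It remains to choose $N$ and $u$ in Lemma \ref{lem:key} independently of $S$.

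Suppose $R = Q/I$ with $Q$ excellent and regular, and write $\p = \PP/I$. Fedder's criterion for $R_\p$ gives $u \in (I^{[p]}:I)$ with $u \notin \PP^{[p]}Q_\PP$. So the class of $u$ in $N = Q/\PP^{[p]}$ has annihilator contained in $\PP$. By Lemma \ref{lem:compatible}(2), the preimage $J \subseteq Q$ of any trace ideal satisfies $Ju \subseteq J^{[p]}N$. Now apply Lemma \ref{lem:key} to $Q$ and $\PP$.

Suppose $R$ is $F$-finite. Since traces localize, we may invert an element outside $\p$ and assume that $F_*R/\p F_*R$ is free over $D$. Let
\[
N = \Hom_R(F_*R, D), \qquad\text{with $R$ acting by}\quad (r \cdot \psi)(F_*x) = \psi(F_*(rx)).
\]
Acting by $r^p$ multiplies the values of $\psi$ by $r$, so $\p^{[p]} \cdot N = 0$. Let $e_1,\dots,e_n$ be a basis of $F_*R/\p F_*R$, with dual basis $\psi_1,\dots,\psi_n \in N$. Any $\psi \in N$ equals $\sum a_i^p \cdot \psi_i$, where $a_i \in R$ lifts $\psi(e_i)$. Hence $N$ is finite, and every $\psi$ with values in $JD$, for an ideal $J$, belongs to $J^{[p]} \cdot N$.

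The pure map $R_\p \to F_*R_\p$ has finitely presented cokernel, so it splits \cite[Thm.\ 7.14]{Mat89}. Clearing denominators gives $\varphi \in \Hom_R(F_*R,R)$ with $\varphi(F_*1) \notin \p$. Let $u \in N$ be $\varphi$ modulo $\p$. If $r \cdot u = 0$, then $r\varphi(F_*1) = \varphi(F_*r^p) \in \p$, so $\Ann(u) \subseteq \p$. If $J$ is a trace ideal and $c \in J$, then $c \cdot u$ has values in $JD$ by Lemma \ref{lem:compatible}(1). Thus $J \cdot u \subseteq J^{[p]} \cdot N$, and Lemma \ref{lem:key} applies.
\end{proof}

\section{The splinter locus}
\label{sec:locus}

\subsection{Openness of splinter loci}
\label{subsec:open}
Openness can be checked on an affine cover, so Theorem \ref{thm:main} is equivalent to the following statement.

\begin{theorem}
\label{thm:open}
Let $R$ be either {\normalfont (i)} $F$-finite, or {\normalfont (ii)} essentially of finite type over a local ring $A$ with geometrically regular formal fibers. Then $\Spl(R)$ is open.
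\end{theorem}

\begin{proof}
Put $R' = R$ in case (i) and $R' = R \otimes_A \widehat{A}$ in case (ii). In case (ii), Cohen's structure theorem makes $R'$ a quotient of a localization of $k[[x_1,\dots,x_n]][y_1,\dots,y_m]$ for a field $k$, and such a localization is regular and excellent \cite[Tags 07QW, 07QU]{Stacks}. So Proposition \ref{prop:generic} applies to $R'$ in both cases. The map $\pi \colon \Spec(R') \to \Spec(R)$ is faithfully flat. Its fibers are regular, because in case (ii) they are base changes of formal fibers of $A$ along finitely generated field extensions.

Let $Z = \Spec(R) \setminus \Spl(R)$ and $Z' = \pi^{-1}(Z)$. By Lemma \ref{lem:trace},
\[
Z' = \bigcup_S \V(\tau_{S \otimes_R R'/R'}),
\]
where $S$ runs over the finite covers of $R$. Let $\p \in \Spec(R') \setminus Z'$. Then $R_{\pi(\p)}$ is a splinter, hence $F$-pure, so $R'_\p$ is $F$-pure (by Lemma \ref{lem:ascent} in case (ii)). None of the displayed traces is contained in $\p$. Proposition \ref{prop:generic} therefore gives $f \notin \p$ with $Z' \cap \V(\p) \subseteq \V(f)$, and $Z'$ is closed by Lemma \ref{lem:nagata}.

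Finally, $Z = \pi(Z')$ is the image of a map of affine schemes and is stable under specialization. Hence it is closed \cite[Tag 00HY]{Stacks}.
\end{proof}

\subsection{Finiteness of traces and separable covers}
\label{subsec:finite}
Theorem \ref{thm:affine} needs one more observation.

\begin{lemma}
\label{lem:roots}
Let $R$ be $F$-pure, let $S$ be a finite $R$-algebra, and let $q = p^e$. Suppose that $S_0 \subseteq S$ is an $R$-subalgebra containing $s^q$ for all $s \in S$. If $c \in R$ and $c^q \in \tau_{S_0/R}$, then $c \in \tau_{S/R}$. In particular, $\tau_{S/R}$ is radical and equals $\tau_{S_0/R}$.
\end{lemma}

\begin{proof}
Choose $\lambda \in \Hom_R(S_0,R)$ with $\lambda(1) = c^q$. Then $s \mapsto F^e_*\lambda(s^q)$ is an $R$-linear map $S \to F^e_*R$ that sends $1$ to $cF^e_*1$. In terms of a finite presentation of $S$, a linear map with $1 \mapsto c$ is a solution of a finite system of linear equations over $R$. We have solved this system in the pure extension $F^e_*R$, so it has a solution in $R$ \cite[Thm.\ 7.13]{Mat89}. Thus $c \in \tau_{S/R}$.

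Taking $S_0 = S$ shows that $\tau_{S/R}$ is radical. In general we get $\tau_{S_0/R} \subseteq \tau_{S/R}$, and the reverse containment follows by restricting linear forms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
(1) Let $R'$ be $R$, $\widehat{R}$ or $R \otimes_A \widehat{A}$ in the three respective cases. It is faithfully flat over $R$, it is $F$-pure by Lemma \ref{lem:ascent}, and Proposition \ref{prop:generic} applies at each of its primes.

We claim that the traces $\tau$ of finite $R'$-algebras define only finitely many closed sets $\V(\tau)$. If not, let $Y \subseteq \Spec(R')$ be a minimal closed set for which there are infinitely many sets $\V(\tau) \cap Y$. By minimality $Y$ is irreducible, say $Y = \V(\p)$. By Proposition \ref{prop:generic}, each $\V(\tau) \cap Y$ is either $Y$ or a subset of the smaller closed set $Y \cap \V(f)$. This contradicts minimality and proves the claim.

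By Lemma \ref{lem:roots}, traces over $R$ and over $R'$ are radical. So $R'$ has finitely many trace ideals. The same holds for $R$ by Lemma \ref{lem:trace}(1) and faithful flatness.

(2) A map of finite $R$-algebras $S \to T$ gives $\tau_{T/R} \subseteq \tau_{S/R}$. Since $\mathcal{C}$ is directed, (1) shows that $\tau_R = \tau_{T/R}$ for some $T \in \mathcal{C}$. Every finite cover of $R$ maps to a member of $\mathcal{C}$, by killing a prime lying over $(0)$. So $\tau_R$ is the smallest trace of a finite cover, and we conclude by Lemma \ref{lem:trace}(2).

(3) Let $S$ consist of the elements of $T$ that are separable over $\Frac(R)$. Then $S \in \mathcal{C}$ is generically \'etale, and for some $e$ it contains the $p^e$-th powers of all elements of $T$. Lemma \ref{lem:roots} gives $\tau_{S/R} = \tau_{T/R} = \tau_R$. If $R \to S$ splits, this ideal is $R$, so every finite cover splits.
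\end{proof}

\subsection{Excellent schemes}
An excellent ring need not be a quotient of a regular ring, but its complete local rings are. To run the argument of Lemma \ref{lem:key} in these rings, we need a substitute for generic flatness. This is provided by splitting numbers.

For a local ring $B$, let $z$ generate the socle of the injective hull $E$ of its residue field, and put
\[
s_1(B) \coloneqq p^{-\dim B}\,\ell\big(B/\{b \in B : z \otimes F_*b = 0 \text{ in } E \otimes_B F_*B\}\big).
\]
This number is positive when $B$ is $F$-pure. We use three results without proof.
\begin{enumerate}
\item[(a)] $s_1$ is unchanged by flat local maps with regular closed fiber \cite[Thm.\ 5.6]{Yao06}.
\item[(b)] If $B = Q/I$ with $(Q,\n)$ regular local, then $p^{\dim B}s_1(B)$ is the length of the image of $(I^{[p]}:I)$ in $Q/\n^{[p]}$ \cite{EY11}.
\item[(c)] If $R$ is excellent and $\p$ is a prime, then $\q \mapsto s_1(R_\q)$ is constant on a dense open subset of $\V(\p)$ \cite[\S 1.2 and Appendix]{LM25}. This extends work of Enescu--Yao and Hochster--Yao.
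\end{enumerate}

\begin{theorem}
\label{thm:excellent}
The splinter locus of an excellent scheme of prime characteristic is open.
\end{theorem}

\begin{proof}
Let $R$ be excellent and $\p \in \Spl(R)$. A local splinter is a normal domain; see \cite[\S 2]{Lyu22a}. After inverting an element outside $\p$, we may therefore assume that $R$ is a domain, that $R/\p$ is regular, and, by (c), that $s_1$ has a constant value $s>0$ on $\V(\p)$. By Lemmas \ref{lem:trace}(2) and \ref{lem:nagata}, it suffices to show that each $\q \in \V(\p)$ lies in $\Spl(R)$.

Write $\widehat{R_\q} = Q/I$ with $(Q,\n)$ regular local, and $\p\widehat{R_\q} = \PP/I$. The ring $D = Q/\PP$ is regular. Let $y_1,\dots,y_d \in Q$ lift a regular system of parameters of $D$. The map $R_\p \to (Q/I)_\PP$ is flat and its closed fiber is a field, so these two rings have the same dimension $h$. Since $R$ is a catenary domain, $\dim Q/I = h+d$.

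Let $U$ be the image of $(I^{[p]}:I)$ in $N = Q/\PP^{[p]}$, and let $C = N/U$. By (a) and (b), applied at $\PP$ and at $\n$, we have $U_\PP \neq 0$ and
\[
\ell\big(C/(y_1^p,\dots,y_d^p)C\big) = p^{\dim Q} - p^{h+d}s = p^d\big(p^{\dim Q_\PP} - p^hs\big) = p^d\,\ell(C_\PP).
\]
If $C_\PP = 0$, this forces $C = 0$. Otherwise $y_1^p,\dots,y_d^p$ is a system of parameters of $C$ and the right side is its multiplicity. As colength and multiplicity agree, it is a regular sequence on $C$. In either case $\Tor_1^D(Q/\n, F_*C) = 0$. Since $F_*C$ is finite over the noetherian local $D$-algebra $F_*(Q/\PP^{[p]})$, it is flat over $D$ by the local criterion \cite[Thm.\ 22.3]{Mat89}.

Let $S$ be a finite cover of $R$, and let $J \subseteq Q$ be the preimage of $\tau_{S/R}\widehat{R_\q}$. Then $J \nsubseteq \PP$, so $JU \neq 0$. Lemma \ref{lem:compatible}(2) and the flatness of $F_*C$ give, as in Lemma \ref{lem:key},
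\[
JU \subseteq U \cap J^{[p]}N = J^{[p]}U \subseteq J(JU).
\]
By Nakayama's lemma $J = Q$. So $\tau_{S/R} \nsubseteq \q$ for all $S$, and $\q \in \Spl(R)$.
\end{proof}

\end{document}
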